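\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[round]{natbib}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{{\sc Attainable Marginals of Time-Homogeneous Diffusions at an Arbitrary Random Time}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which laws $\mu$ a generalised martingale diffusion can have at a given independent time $T\in(0,\infty)$. Every centred law occurs for every $T$, and non-integrable laws occur precisely when $\E T=\infty$. If $\limsup_{s\to\infty}s\Pr(T>s)/\E[T\wedge s]<1$, we characterise the possible laws by an explicit integral test, and we show that this condition on $T$ cannot be weakened. For the remaining times, constant factors in the tail of $\mu$ matter, and we give a criterion which is sharp up to an absolute constant. Lastly, for centred $\mu$ we prove uniqueness of the speed measure when $T$ has a non-increasing density or a gamma law of shape at most $3$.
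\end{abstract}

\section{Introduction}

Take a law $\mu$ on $\R$ and a random time $T$ with $0<T<\infty$ a.s. \citet{CHO} asked for a time-homogeneous martingale diffusion $(X_t)$, independent of $T$, such that $X_T\sim\mu$. For regular data one seeks the coefficient in $\dd X_t=\sigma(X_t)\dd W_t$. In general the unknown is the speed measure $m$ of a generalised diffusion. Their main theorem answers the question when $T$ is exponential and $\mu$ is integrable.

Here we drop both assumptions. Integrability turns out to be sufficient for every $T$. It is not always necessary: if $T$ is the first passage time of an independent Brownian motion, then Brownian motion itself has a Cauchy law at $T$. The problem is therefore to decide how heavy the tails of $\mu$ may be. Put $G(s)=\E[T\wedge s]$. Our answer is the test
\begin{equation}\label{eq:test}
\int_1^\infty G^{-1}\Big(\varepsilon\int_{|y|\le x}|y|\,\mu(\dd y)\Big)\frac{\dd x}{x^2}<\infty\qquad\text{for some }\varepsilon>0 .
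\end{equation}
For every $T$ it characterises the laws produced by finite speed measures. It characterises the laws produced by all speed measures if and only if
\begin{equation}\label{eq:R}
\limsup_{s\to\infty}\frac{s\,\Pr(T>s)}{\E[T\wedge s]}<1 .
\end{equation}
This condition holds whenever $\E T<\infty$ or the tail of $T$ is regularly varying with negative index. Requiring a martingale started at $0$ adds only the constraint $\int y^+\mu(\dd y)=\int y^-\mu(\dd y)$, where both sides may be infinite. For the first passage time above, \eqref{eq:test} becomes $\int_0^\infty\mu(|y|>x)^2\,\dd x<\infty$.

Section~\ref{sec:gen} collects facts about generalised diffusions. Section~\ref{sec:main} states the main theorem and treats integrable laws. The rest of the proof, in Section~\ref{sec:heavy}, compares the truncated first moments of $m$ and $\mu$. It also gives a criterion for all pairs $(\mu,T)$, exact up to an absolute constant. In Section~\ref{sec:slow} we show that constants do matter once \eqref{eq:R} fails. We find the critical constant for logarithmic tails, but not for every such $T$. Section~\ref{sec:uniq} concerns uniqueness.

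\subsection{Background and motivation}

For exponential $T$ of mean one and centred $\mu$, the solution of \citet{CHO} is $m=\mu/U$, where
\begin{equation}\label{eq:U}
U(y)=\int|z-y|\,\mu(\dd z)-|y| .
\end{equation}
\citet{Klimmek} described all diffusions with a given law at an exponential time, and \citet{CK} related them to minimal Skorokhod embeddings. For deterministic $T$ and integrable $\mu$, existence was proved by \citet{EHJT} and by \citet{Noble}; see also the earlier work of \citet{Monroe} on stable processes. Noble also treats gamma times of integer shape when $\mu$ has finite support. As in \citet{EHJT} and \citet{Noble}, we solve a finite problem by a topological argument and pass to a limit, so we obtain no formula for $m$. The new ingredients are the estimates which control this limit without a first moment, and their converses. We know of no earlier result for general $T$.

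The problem arises in finance, where option prices of one maturity determine a marginal of the asset price. In the local variance gamma model of \citet{CN} the price is a time-homogeneous diffusion run on an independent gamma clock, and calibration takes place at the maturity $t^*$ at which the clock is exponential. Our results show that calibration is possible for any independent clock which is positive and finite at maturity. For the gamma clock it is unique at each maturity up to $3t^*$.

\section{Generalised diffusions and their local times}\label{sec:gen}

A \emph{speed measure} is a non-zero measure $m$ on the closure of an open interval $I\ni0$, which is finite on compact subsets of $I$ and has an infinite atom at each finite endpoint. We write $N(r)=m([-r,r])$. Let $B$ be a Brownian motion, started at $x$ under $\Pr^x$, with $\Pr=\Pr^0$ and hitting times $H_y$. Its local times are normalised so that $|B_s-y|-L^y_s$ is a martingale. Put
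\[
\Phi_s=\int L^y_s\,m(\dd y),\qquad A_t=\inf\{s:\Phi_s>t\},\qquad X_t=B_{A_t}.
\]
Then $X$ is the generalised diffusion with speed measure $m$; see \citet{KW}. We have $s\le A_t$ if and only if $\Phi_s\le t$. Also $A_t\le\zeta$, the exit time of $B$ from $I$. We start from $X_{0-}=0$, other starting points being obtained by translation, and a martingale is understood to have mean zero. The time $T$ is $\mathcal F_0$-measurable and independent of $B$.

Let $u(t,y)=\E L^y_{A_t}$ and $V(t)=u(t,0)$, both zero for $t<0$. For $q>0$ and $x,y\in I$,
\[
\int_0^\infty qe^{-qt}\,\E^xL^y_{A_t}\,\dd t=\E^x\int_0^\zeta e^{-q\Phi_s}\,\dd L^y_s
\]
is the Green function of Brownian motion on $I$ killed at rate $q\,\dd\Phi$. It is finite and symmetric in $(x,y)$ \citep[Section 4.11]{IM}. Inverting the transform and applying the strong Markov property gives
\begin{equation}\label{eq:sym}
u(t,y)=\E^yL^0_{A_t}=\E^yV(t-\Phi_{H_0})<\infty,\qquad y\in I .
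\end{equation}

\begin{lemma}\label{lem:basic}
Let $t>0$.
\begin{enumerate}
\item[(a)] $u(t,y)>0$ if and only if $y\in I$.
\item[(b)] For $h>0$, $u(t,y)-u(t-h,y)\le V(t\wedge h)$ and $V(t)\le(1+t/h)V(h)$.
\item[(c)] For $y>0$, $2\E[X_t^\pm\wedge y]=V(t)-u(t,\pm y)$. In particular $\E|X_t|\le V(t)$.
\item[(d)] If $I=\R$, then $V(t)\le 2r+t/N(r)$ for all $r>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Clearly $V(t)>0$, and $u(t,y)=0$ off $I$. For $y\in I\setminus\{0\}$ divide the segment from $y$ to $0$ into $n$ steps of length $d=|y|/n$. With $\Pr^y$-probability $2^{-n}$, at each successive grid point $a$ the path leaves $(a-d,a+d)$ in the direction of $0$. Given this event, the mean of $\Phi_{H_0}$ is at most $\sum_a2d\,m((a-d,a+d))$, which tends to $0$ as $n\to\infty$. So $\Pr^y(\Phi_{H_0}<t)>0$, and \eqref{eq:sym} applies.

(b) By \eqref{eq:sym}, the difference is at most $V(t)$, and equals the $\Pr^y$-mean of the local time gained at $0$ while $t-h<\Phi\le t$. Restarting at $\inf\{s:\Phi_s>t-h,\ B_s=0\}$ bounds it by $V(h)$. Iteration with $y=0$ gives the second inequality.

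(c) This is Tanaka's formula for the bounded function $z\mapsto z^\pm\wedge y$. Optional stopping applies because the local times at $A_t$ are integrable.

(d) By (c), $u(t,y)\ge V(t)-2r$ for $|y|\le r$, while $\int u(t,y)m(\dd y)=\E\Phi_{A_t}\le t$.
\end{proof}

The martingale property is governed by the condition of \citet{Kotani},
\begin{equation}\label{eq:M}
\int y^+\,m(\dd y)=\int y^-\,m(\dd y)=\infty ;
\]
see \citet[Section 7]{EHJT} for generalised diffusions. We include a proof of the version we need.

\begin{lemma}\label{lem:mart}
If \eqref{eq:M} holds, then $X$ is a martingale and $u(t,y)=\E|X_t-y|-|y|$. Conversely, \eqref{eq:M} holds if $\lim_{|y|\to\infty}u(t,y)=0$ for some $t>0$.
\end{lemma}

\begin{proof}
Let $0<z\le y\in I$. Under $\Pr^y$, $L^z_{H_0}/z$ is exponential with mean $2$. Jensen's inequality therefore gives $\E^ye^{-\Phi_{H_0}}\le(1+2\int_{(0,y]}z\,m(\dd z))^{-1}$. By \eqref{eq:sym} and the same argument on the left, \eqref{eq:M} implies $u(t,y)\to0$ as $|y|\to\infty$. Lemma~\ref{lem:basic}(c) then gives
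\[
\E|B_{A_t}|=V(t)=\lim_{s\to\infty}\E|B_{s\wedge A_t}| .
\]
By Scheff\'e's lemma $(B_{s\wedge A_t})_{s\ge0}$ is uniformly integrable, and the first assertion follows by optional stopping.

Suppose instead that $\int y^+m(\dd y)<\infty$, and choose $z>0$ with $\int_{(z,\infty)}y\,m(\dd y)\le t/8$. For $y>z$ we have $\E^y\Phi_{H_z}\le t/4$, and hence $u(t,y)\ge\frac12u(t/2,z)>0$. The left side is symmetric.
\end{proof}

We shall use the following case of the continuity lemma of \citet{EHJT} (Lemma 3.12 in the arXiv version).

\begin{lemma}\label{lem:cont}
Let $m$ be a speed measure with interval $I$, or let $m=0$ and $I=\R$. Let $m_n$ be measures such that $\int\varphi\,\dd m_n\to\int\varphi\,\dd m$ for all continuous $\varphi\ge0$ with compact support in $I$, and $m_n(\{\ell\})\to\infty$ at each finite endpoint $\ell$ of $I$. Then the corresponding time changes satisfy $A^n_t\to A_t$ a.s.\ for each $t>0$.
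\end{lemma}

By independence, $A^n_T\to A_T$ a.s.\ as well. The finite problem can now be solved under any normalisation of $m$. This freedom will be important later.

\begin{lemma}\label{lem:finite}
Let $F\subset\R$ be finite and let $\|\cdot\|$ be a norm on the signed measures on $F$. Every law on $F$ is the law of $X_T$ for some finite measure $m$ on $F$ with $\|m\|=1$.
\end{lemma}

\begin{proof}
Send a law $\pi$ on $F$ to the law of $X_T$ for the speed measure $\pi/\|\pi\|$. This map of the simplex to itself is continuous by Lemma~\ref{lem:cont}. It sends each face into itself, since $X$ lives on the support of its speed measure. The linear homotopy to the identity thus preserves the boundary. So the map has degree one and is onto.
\end{proof}

\section{Main result and the integrable case}\label{sec:main}

Fix $T$. We say that $m$ \emph{attains} $\mu$ if $X_T\sim\mu$, and that $\mu$ is \emph{attainable} if some speed measure attains it. For a measure $\nu$ put
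\[
J_\nu(x)=\int_{|y|\le x}|y|\,\nu(\dd y),\qquad\bar\nu(x)=\nu(\{y:|y|>x\}).
\]
The function $G(s)=\E[T\wedge s]$ is concave, and is strictly increasing as long as it is below $\E T$. Let $G^{-1}$ be its inverse on $[0,\E T)$, with $G^{-1}=\infty$ on $[\E T,\infty)$. By concavity, $G(s)/s$ is non-increasing and
\begin{equation}\label{eq:conc}
G^{-1}(\theta G(s))\le\theta s,\qquad0\le\theta<1 .
\end{equation}
Finally, let $\Lambda(\mu)$ be the supremum of those $\lambda\ge0$ for which there are an integer $j_0\ge0$ and numbers $0<M_{j_0}\le M_{j_0+1}\le\cdots$ such that, for all $j>j_0$,
\begin{equation}\label{eq:Lambda}
\lambda M_jJ_\mu(2^{j+1})\le G\big(2^j(M_j-M_{j-1})\big),\qquad
\lambda\,\bar\mu(2^j)\le\frac{G(2^jM_j)}{2^jM_j}.
\end{equation}
One should think of $M_j$ as a bound for $N(2^j)$. Multiplying $\mu$ by a constant $\theta$ off the origin divides $\Lambda(\mu)$ by $\theta$.

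\begin{theorem}\label{thm:main}
Let $T$ have any law on $(0,\infty)$ and let $\mu$ be any law on $\R$.
\begin{enumerate}
\item[(i)] If $\mu\ne\delta_0$ is integrable and centred, then it is attained by a speed measure satisfying \eqref{eq:M}. The process $X$ is a martingale and $(X_{t\wedge T})$ is a uniformly integrable martingale.
\item[(ii)] $\mu$ is attained with $X$ a martingale if and only if it is attainable and $\int y^+\mu(\dd y)=\int y^-\mu(\dd y)$ in $[0,\infty]$.
\item[(iii)] $\mu$ is attained by a finite speed measure if and only if \eqref{eq:test} holds.
\item[(iv)] If $T$ satisfies \eqref{eq:R}, then $\mu$ is attainable if and only if \eqref{eq:test} holds.
\item[(v)] For every $T$, $\mu$ is attainable if $\Lambda(\mu)>13$, and is not attainable if $\Lambda(\mu)<1/6400$.
\end{enumerate}
\end{theorem}

We have not optimised the constants in (v). Before the proof we evaluate the test in the basic cases.

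\begin{corollary}
\begin{enumerate}
\item[(a)] If $\E T<\infty$, the attainable laws are exactly the integrable ones. If $\E T=\infty$, some martingale generalised diffusion has a non-integrable law at $T$.
\item[(b)] If $\Pr(T>t)\sim C/t$, then $\mu$ is attainable if and only if $J_\mu(x)=O(\log x)$.
\item[(c)] If $\Pr(T>t)\sim Ct^{-\beta}$ with $0<\beta<1$, then $\mu$ is attainable if and only if
\[
\int_1^\infty\big(x^\beta\bar\mu(x)\big)^{1/(1-\beta)}\,\frac{\dd x}x<\infty .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Condition \eqref{eq:R} holds if $\E T<\infty$, and in (b) and (c). If $\E T<\infty$, the test says that $J_\mu$ is bounded. If $\E T=\infty$, take a symmetric $\mu$ with $J_\mu$ unbounded and $J_\mu(x)\le G(\sqrt x)$, and use (ii) and (iii).

In (b), $G(s)\sim C\log s$. By monotonicity the test forces $G^{-1}(\varepsilon J_\mu(x))=O(x)$, so $J_\mu(x)=O(\log x)$. Conversely, this bound gives $G^{-1}(\varepsilon J_\mu(x))=O(\sqrt x)$ for small $\varepsilon$.

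In (c), put $q=1/(1-\beta)$. The test says that $(2^{-j(1-\beta)}J_\mu(2^j))_{j\ge0}\in\ell^q$, and the stated condition says that $(2^{j\beta}\bar\mu(2^j))_{j\ge0}\in\ell^q$. By Young's convolution inequality, each is equivalent to $(2^{j\beta}\mu(2^{j-1}<|y|\le2^j))_{j\ge0}\in\ell^q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
We begin with a bound taken from \citet{EHJT}. For $0<x<x'$, the variable $Z=\min_{0\le y\le x}L^y_{H_{x'}}$ is a.s.\ positive by the Ray--Knight theorem, and
\begin{equation}\label{eq:local}
\Pr(X_T\ge x')\le\Pr(\Phi_{H_{x'}}\le T)\le\Pr\big(m([0,x])\,Z\le T\big).
\end{equation}
A positive lower bound on the left side thus bounds $m([0,x])$. The same holds on the negative half-line.

\emph{Step 1.} Let $\mu$ have finite support $F$, with extreme points $a<0<b$. By Lemma~\ref{lem:finite}, $\mu$ is attained by measures $m_n$ on $F$ of total mass $n$. Pass to a subsequence along which every atom converges in $[0,\infty]$. By \eqref{eq:local} the limit $m$ is finite on $(a,b)$, so it has an infinite atom at an endpoint, say $b$. By Lemma~\ref{lem:cont} it attains $\mu$. If $m(\{a\})$ were finite, Lemma~\ref{lem:basic}(a),(c) would give $2\E X_t=u(t,a)>0$ for all $t>0$, although $\mu$ is centred. So both endpoints are absorbing, and $\E L^0_{A_T}=\E|X_T|$.

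\emph{Step 2.} In general let $Y\sim\mu$, and let $I$ be the interior of the convex hull of the support of $\mu$. Let $\mu_n$ be the law of $\E[Y\mid\mathcal G_n]$, for finite $\sigma$-fields $\mathcal G_n$ which contain $\{Y>0\}$ and increase to $\sigma(Y)$. Step 1 gives $m_n$ attaining $\mu_n$. Adding infinite atoms at the finite endpoints of $I$ does not change these processes. By \eqref{eq:local}, $\limsup_nm_n(K)<\infty$ for every compact $K\subset I$. Let $m$ be a subsequential vague limit on $I$, with the same infinite atoms added. Lemma~\ref{lem:cont} and Fatou's lemma give $\E L^0_{A_T}\le\E|Y|$. Hence $A_T<\infty$, $m\neq0$ and $X_T\sim\mu$. Moreover
\[
\E|B_{s\wedge A_T}|=\E L^0_{s\wedge A_T}\le\E|B_{A_T}|,
\]
so $(B_{s\wedge A_T})$ is uniformly integrable by Scheff\'e's lemma. It follows that $(X_{t\wedge T})$ is a uniformly integrable martingale, and that $\E u(T,y)=U(y)\to0$ as $|y|\to\infty$. Now apply Lemma~\ref{lem:mart} at any $t>0$ with $\Pr(T\ge t)>0$.
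\end{proof}

\section{Laws without a first moment}\label{sec:heavy}

Both directions of the proof rest on one identity for the tent function $\kappa_x(y)=(x-|y-x|)^+$, $x>0$. Note that
\begin{equation}\label{eq:tent}
|y|\mathbf 1_{\{|y|\le x\}}\le\kappa_x(y)+\kappa_x(-y)\le|y|\mathbf 1_{\{|y|\le2x\}} .
\end{equation}

\begin{lemma}\label{lem:key}
Suppose that $I=\R$ and $m$ attains $\nu$. Then
\begin{equation}\label{eq:upper1}
\E\kappa_x(X_t)\le2V(t\wedge h)\qquad\text{whenever }\int\kappa_x\,\dd m\le h<\infty,
\end{equation}
and consequently
\begin{equation}\label{eq:upper}
J_\nu(x)\le4\,\E V\big(T\wedge J_m(2x)\big).
\end{equation}
If in addition $m$ has finite support and $m(\{0\})>0$, then
\begin{equation}\label{eq:lower}
G(J_m(x))\le2e\,N(x)J_\nu(2x)+2J_m(x)\bar\nu(x).
\end{equation}
\end{lemma}

\begin{proof}
Let $H=H_0\wedge H_{2x}$ and $\tau=\Phi_H$. Tanaka's formula gives
$\E\kappa_x(X_t)=\frac12u(t,0)+\frac12u(t,2x)-u(t,x)$.
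By \eqref{eq:sym} and the strong Markov property, $u(t,x)=\E^xu(t-\tau,B_H)$. Thus
\begin{equation}\label{eq:identity}
\E\kappa_x(X_t)=\E^x\big[u(t,B_H)-u(t-\tau,B_H)\big].
\end{equation}
Since $\E^xL^y_H=\kappa_x(y)$, we have $\E^x\tau\le h$. If $h=0$ there is nothing to prove. Otherwise Lemma~\ref{lem:basic}(b) bounds \eqref{eq:identity} both by $V(t)$ and by $\E^x[1+\tau/h]V(h)\le2V(h)$. This proves \eqref{eq:upper1}, and \eqref{eq:upper} follows by reflection and \eqref{eq:tent}.

In the setting of \eqref{eq:lower}, $X$ is a finite reversible Markov chain. Let $p_t(y,z)$ be its transition density with respect to $m$. Then $V(t)=\int_0^tp_s(0,0)\dd s$, and $p_s(0,0)$ is non-increasing by the spectral theorem. The usual Cauchy--Schwarz bound \citep[see e.g.][]{CG} gives, for $s\le t$,
\[
p_s(0,0)\ge p_{2t}(0,0)=\int p_t(0,y)^2m(\dd y)\ge\frac{\Pr(|X_t|\le x)^2}{N(x)} .
\]
Keeping only the event $\{B_H=0\}$ in \eqref{eq:identity}, we obtain
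\[
N(x)\,\E\kappa_x(X_t)\ge\Pr(|X_t|\le x)^2\;\E^x[t\wedge\tau;\,B_H=0].
\]
Fix $0<y\le x$. Under $\Pr^x$, given $B_H=0$, the path visits $y$, and by excursion theory $L^y_H$ is exponential with mean $y(2x-y)/x\ge y$. Hence $\Pr^x(L^y_H\ge y,\,B_H=0)\ge1/(2e)$. Suppose that $J^+=\int_{(0,x]}y\,m(\dd y)$ is positive, and put
\[
\theta=\frac1{J^+}\int_{(0,x]}\mathbf 1_{\{L^y_H\ge y\}}\,y\,m(\dd y)\in[0,1].
\]
Then $t\wedge\tau\ge t\wedge\theta J^+\ge\theta(t\wedge J^+)$, so $\E^x[t\wedge\tau;B_H=0]\ge(t\wedge J^+)/(2e)$. This is also true if $J^+=0$. Adding the reflected estimate gives
\begin{align*}
2e\,N(x)\,\E\big[|X_t|;|X_t|\le2x\big]&\ge\Pr(|X_t|\le x)^2\,\big(t\wedge J_m(x)\big)\\
&\ge t\wedge J_m(x)-2J_m(x)\Pr(|X_t|>x).
\end{align*}
Integration against the law of $T$ yields \eqref{eq:lower}.
\end{proof}

When we approximate $\mu$, the speed measures could blow up or lose all their mass to infinity. The next lemma excludes both by a suitable choice of norm in Lemma~\ref{lem:finite}. Fix positive integers $x_{j_0}<x_{j_0+1}<\cdots$ and numbers $0<M_{j_0}\le M_{j_0+1}\le\cdots$. Call a finite, finitely supported measure $m$ \emph{admissible} if it charges $0$, satisfies $N(x_j)\le M_j$ for all $j$, and attains a law $\nu$ with $J_\nu\le J_\mu$ and $\bar\nu\le\bar\mu$ at all positive integers.

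\begin{lemma}\label{lem:compact}
Suppose that $N(x_j)/M_j$ is non-increasing in $j$ for every admissible $m$. Then $\mu$ is attained by a speed measure of total mass at most $\sup_jM_j$.
\end{lemma}

\begin{proof}
For $0\le i<n^2$, move the $\mu$-mass of $(i/n,(i+1)/n]$ to its barycentre, and do the same on the negative side. Move the mass outside $[-n,n]$ to $0$, and mix the result with $\delta_0$, giving the latter weight $1/n$. The resulting laws $\mu_n$ have finite support, charge $0$ and converge weakly to $\mu$. They satisfy $J_{\mu_n}\le J_\mu$ and $\bar\mu_n\le\bar\mu$ at positive integers.

By Lemma~\ref{lem:finite}, $\mu_n$ is attained by a finitely supported $m_n$ with
\[
\sup_j\;m_n([-x_j,x_j])/M_j=1.
\]
This measure is admissible, so the supremum is achieved at $j_0$. The $m_n$ are therefore locally bounded on $\R$, and all give mass $M_{j_0}$ to $[-x_{j_0},x_{j_0}]$. Any vague limit point is non-zero, and it attains $\mu$ by Lemma~\ref{lem:cont}.
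\end{proof}

\begin{lemma}\label{lem:suff}
If \eqref{eq:Lambda} holds with $\lambda=13$, then $\mu$ is attained by a speed measure of total mass at most $\sup_jM_j$.
\end{lemma}

\begin{proof}
Take $x_j=2^j$, let $m$ be admissible, and write $N_j=N(2^j)$. Fix $j>j_0$ and put $J=J_m(2^j)$. As $J\le2^jM_j$, the second inequality in \eqref{eq:Lambda} gives $13J\bar\mu(2^j)\le G(J)$. Inserting this and the first inequality in \eqref{eq:lower}, we find
\[
G(J)\le\frac{2e}{11}\,\frac{N_j}{M_j}\,G\big(2^j(M_j-M_{j-1})\big).
\]
Since $2e/11<1/2$, \eqref{eq:conc} shows that
\[
N_j-N_{j-1}\le2^{1-j}J\le\frac{N_j}{M_j}(M_j-M_{j-1}).
\]
That is, $N_j/M_j\le N_{j-1}/M_{j-1}$, and Lemma~\ref{lem:compact} applies.
\end{proof}

The converse is the following lemma, which we prove at the end of the section.

\begin{lemma}\label{lem:nec}
If $\mu$ is attained by a speed measure with $I=\R$, then $\Lambda(\mu)\ge1/6400$.
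\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)--(v)]
If $I\ne\R$, then $(B_{s\wedge A_T})$ is bounded on one side, and $X_T$ is integrable by Fatou's lemma. Integrable laws satisfy \eqref{eq:test}. By monotonicity, the integral in \eqref{eq:test} is finite if and only if the numbers $\eta_j=2^{-j}G^{-1}(\varepsilon J_\mu(2^{j+1}))$ are summable for large $j$.

\emph{Part (ii).} For a martingale $\E X_t^+=\E X_t^-$, which gives necessity. For sufficiency, centred integrable laws are covered by (i), with $m=\delta_0$ if $\mu=\delta_0$. So let $m$ attain a law for which both integrals are infinite. Then $I=\R$. If $h=\int y^+m(\dd y)$ were finite, letting $x\to\infty$ in \eqref{eq:upper1} would give $\E X_T^+\le2V(h)<\infty$. The same applies on the left. Hence \eqref{eq:M} holds and $X$ is a martingale.

\emph{Part (iii).} Assume \eqref{eq:test} and fix any $\lambda>0$. Put $a=\varepsilon/(5\lambda)$, choose $j_0$ with $\sum_{j>j_0}\eta_j\le a$, and let $M_j=a+\sum_{j_0<i\le j}\eta_i\le2a$. The first inequality in \eqref{eq:Lambda} holds because $\lambda M_j\le\varepsilon$. For the second, put $s=2^jM_j$ and use $G(z)\le(s+z)G(s)/s$:
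\[
\varepsilon\bar\mu(2^j)\le\sum_{i\ge j}2^{-i}\varepsilon J_\mu(2^{i+1})=\sum_{i\ge j}2^{-i}G(2^i\eta_i)\le\frac{G(s)}s(2M_j+a)\le\frac{\varepsilon\,G(s)}{\lambda s}.
\]
Thus $\Lambda(\mu)=\infty$, and Lemma~\ref{lem:suff} provides a finite speed measure.

Conversely, let a finite $m$ attain $\mu$. By \eqref{eq:upper} and $V(t)\le(1+t)V(1)$, there is $C$ with $J_\mu(x)\le CG(1+J_m(2x))$. For $\varepsilon<1/C$ this gives $G^{-1}(\varepsilon J_\mu(x))\le1+J_m(2x)$. The test follows, since $\int_0^\infty J_m(x)x^{-2}\dd x\le m(\R)$.

\emph{Part (v).} This follows from Lemmas~\ref{lem:suff} and \ref{lem:nec}. When $I\ne\R$ the law is integrable, and we have just seen that then $\Lambda(\mu)=\infty$.

\emph{Part (iv).} Sufficiency is contained in (iii). Since $G'(s)=\Pr(T>s)$ a.e., \eqref{eq:R} yields $p\in(0,1)$ and $s_0>0$ such that $G(s)/s^p$ is non-increasing on $[s_0,\infty)$. If $\mu$ is attainable, \eqref{eq:Lambda} holds for some $\lambda>0$ by (v). Put
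\[
a_j=(M_j/M_{j_0})^{1/p},\qquad z_j=s_0+2^j(M_j-M_{j-1})/a_j .
\]
Then $\lambda M_jJ_\mu(2^{j+1})\le G(a_jz_j)\le a_j^pG(z_j)$. With $\varepsilon=\lambda M_{j_0}/2$ we get $\eta_j\le2^{-j}z_j$. This is summable, because
\[
\sum_{j>j_0}(M_j-M_{j-1})M_j^{-1/p}\le\int_{M_{j_0}}^\infty v^{-1/p}\,\dd v<\infty .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nec}]
Choose $j_0\ge0$ with $N_*=N(2^{j_0-2})>0$. For $j>j_0$ put $v_j=V(J_m(2^{j+2}))$, and let
\[
k(j)=j\wedge\min\{k\ge j_0:2^k\ge v_j\},\qquad y_j=2^{k(j)} .
\]
Then $y_j$ is non-decreasing, $y_j\le2^j$ and $y_j\le2^{j_0}+2v_j$. Consider the concave function $\Theta(y)=\E[V(T)\wedge y]$. Lemma~\ref{lem:basic}(c) gives $\E[|X_T|\wedge x]\le\Theta(x)$, so $J_\mu(2^{j+1})\le2\Theta(2^j)$. Also $J_\mu(2^{j+1})\le4\Theta(v_j)$ by \eqref{eq:upper}. Hence
\begin{equation}\label{eq:Theta}
J_\mu(2^{j+1})\le4\Theta(y_j),\qquad2^j\bar\mu(2^j)\le\Theta(2^j).
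\end{equation}

Since $G(s)/s\to1$ as $s\downarrow0$, we can choose $M_{j_0}\in(0,N_*/12]$ such that $M_{j_0}\Theta(2^{j_0})\le2G(2^{j_0}M_{j_0})$. With $c=1/100$, define
\[
M_j=M_{j-1}+2^{-j}G^{-1}\big(c\,G(y_jM_{j-1})\big),\qquad j>j_0,
\]
and write $s_j=2^jM_j$ and $\gamma_j=G(s_j)$. By \eqref{eq:conc},
\begin{equation}\label{eq:incr}
\log(M_j/M_{j-1})\le c\,2^{-j}y_j\le c .
\end{equation}
We bound the growth of $M_j$ in two ways, and then verify \eqref{eq:Lambda}.

\emph{Step 1: $M_j\le N(2^{j-3})/4$ for $j>j_0$.} Group the indices $l>j_0$ according to the integer $n$ for which $2^nN_*\le N(2^{l+2})<2^{n+1}N_*$. If $l'$ is the first index of a group, then Lemma~\ref{lem:basic}(d) gives, throughout that group,
\[
v_l\le2^{l'+3}+\frac{J_m(2^{l+2})}{2^nN_*}.
\]
By Fubini's theorem, $\sum_{l\le l''}2^{-l}J_m(2^{l+2})\le8N(2^{l''+2})$ for every $l''$. So the sum of $2^{-l}v_l$ over one group is at most $16+16$. Put $R=N(2^{j-3})/N_*\ge1$. The indices $l\le j-5$ meet at most $1+\log_2R$ groups, whence
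\[
\sum_{j_0<l\le j}2^{-l}y_l\le5+1+64(1+\log_2R).
\]
By \eqref{eq:incr}, $M_j\le e^{0.7}R^{0.64/\log2}M_{j_0}\le3RM_{j_0}$, as required.

\emph{Step 2: $M_j/M_i\le2(\gamma_j/\gamma_i)^{1/2}$ for $j_0\le i\le j$.} Since $y_{l+1}M_l\le2s_l$,
\[
\log(M_{l+1}/M_l)\le\frac{G^{-1}(2c\gamma_l)}{2s_l}.
\]
This time group $i\le l<j$ according to the $n$ for which $2^n\gamma_i\le\gamma_l<2^{n+1}\gamma_i$. In a group with first index $l'$ we have $G^{-1}(2c\gamma_l)\le G^{-1}(4c\gamma_{l'})\le4cs_{l'}$ and $s_l\ge2^{l-l'}s_{l'}$. Each group thus contributes at most $4c$. So $\log(M_j/M_i)\le4c(1+\log_2(\gamma_j/\gamma_i))$, which implies the claim.

\emph{Step 3: $M_j\Theta(2^j)\le4\gamma_j$ for $j\ge j_0$.} Let $i>j_0$. If $V(t)>2^{i-1}$, then Lemma~\ref{lem:basic}(d) and Step 1 give $t>2^{i-2}N(2^{i-3})\ge s_i$. As $s_i-s_{i-1}\ge2^{i-1}M_i$, it follows that
\[
\Theta(2^i)-\Theta(2^{i-1})\le2^{i-1}\Pr(T>s_i)\le\frac{\gamma_i-\gamma_{i-1}}{M_i}.
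\]
Summing, and using Step 2 and the choice of $M_{j_0}$, we get
\[
M_j\Theta(2^j)\le2\gamma_j^{1/2}\Big(2\gamma_{j_0}^{1/2}+\sum_{j_0<i\le j}\frac{\gamma_i-\gamma_{i-1}}{\gamma_i^{1/2}}\Big)\le4\gamma_j .
\]

\emph{Step 4.} By \eqref{eq:Theta} and Step 3, the second inequality in \eqref{eq:Lambda} holds for $\lambda\le1/4$. For the first, let $k=k(j)$. Since $y_l\le2^k$ for $l\le j$, \eqref{eq:incr} gives $M_j\le2M_k$. It also gives $M_k\le M_j\le2M_{j-1}$. Therefore
\begin{align*}
M_jJ_\mu(2^{j+1})&\le8M_k\Theta(2^k)\le32\,G(y_jM_k)\le64\,G(y_jM_{j-1})\\
&=6400\,G\big(2^j(M_j-M_{j-1})\big).\qedhere
\end{align*}
\end{proof}

\section{Times with very heavy tails}\label{sec:slow}

Call two laws \emph{comparable} if each has a bounded density with respect to the other. Comparable laws pass or fail \eqref{eq:test} together. We now show that, without \eqref{eq:R}, no criterion with this property can describe the attainable laws.

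\begin{theorem}
The following are equivalent:
\begin{enumerate}
\item[(a)] $T$ satisfies \eqref{eq:R};
\item[(b)] every attainable law satisfies \eqref{eq:test};
\item[(c)] every law comparable to an attainable law is attainable.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:main} gives (a)$\Rightarrow$(b)$\Rightarrow$(c). For any speed measure, Lemma~\ref{lem:basic}(b),(c) and Markov's inequality give
\begin{equation}\label{eq:tail}
\Pr(|X_T|\ge x)\le\Pr(T>s)+\frac{V(1)}x\,\E[1+T;\,T\le s],\qquad x,s>0 .
\end{equation}
Suppose that \eqref{eq:R} fails. Since $G(s)=\E[T;T\le s]+s\Pr(T>s)$, and $\E[T;T\le s]$ is bounded away from zero for large $s$, we have
\[
\liminf_{s\to\infty}\frac{\E[1+T;\,T\le s]}{s\Pr(T>s)}=0 .
\]
We build $m=\delta_0+\sum_{k\ge1}b_k(\delta_{x_k}+\delta_{-x_k})$ inductively, with $x_0=0$. Let $S$ be the total mass chosen before stage $k$. Pick $s_k$ such that $x_k=s_k/(4S)$ and $\pi_k=\Pr(T>s_k)$ satisfy
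\[
x_k\ge x_{k-1}+1,\qquad\E[1+T;\,T\le s_k]\le x_k\pi_k/k .
\]
Then pick $t_k$ with $\Pr(s_k<T\le t_k)\ge\pi_k/2$, and $b_k$ with $e^{-t_k/b_k}\ge2/3$.

When $B$ first hits $\pm x_k$, the mean of $\Phi$ is at most $x_kS=s_k/4$. So at that moment $\Phi\le s_k$ with probability at least $3/4$. Before $B$ moves a further distance $1$, $\Phi$ gains an independent exponential amount with mean $b_k$. Thus with probability at least $1/2$ we have $|X_t|=x_k$ throughout $[s_k,t_k]$, and the law $\mu$ of $X_T$ satisfies $\mu(\{\pm x_k\})\ge\pi_k/4$.

Let $\mu'$ be a symmetric law comparable to $\mu$ and equal to $5\mu$ outside a bounded set. Then $\mu'(|y|\ge x_k)\ge5\pi_k/4$ for large $k$. By \eqref{eq:tail}, every attainable law gives this set mass at most $(1+o(1))\pi_k$. So (c) fails.
\end{proof}

Both laws in this proof are symmetric, so by Theorem~\ref{thm:main}(ii) the obstruction is present for martingales too. For tails such as $\Pr(T>t)\sim(\log t)^{-\beta}$ or $(\log\log t)^{-\beta}$, $\beta>0$, we can identify the critical constant.

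\begin{theorem}
Suppose that $T$ is unbounded and
\[
\lim_{\theta\downarrow0}\,\liminf_{x\to\infty}\frac{\Pr(T>x^{1+\theta})}{\Pr(T>x)}=1,
\]
and put $\rho=\limsup_{x\to\infty}\bar\mu(x)/\Pr(T>x)$. Then $\mu$ is attainable if $\rho<1$, and is not attainable if $\rho>1$.
\end{theorem}

\begin{proof}
The tail of $T$ is slowly varying, so $\E[1+T;T\le x]=o(x\Pr(T>x))$ by Karamata's theorem. Hence \eqref{eq:tail} with $s=x$ shows that attainable laws have $\rho\le1$.

Let $\rho<1$. Choose $\theta>0$ and an integer $K>2$ such that, for large $x$,
\[
\bar\mu(x)<(1-2/K)\Pr(T>x^{1+\theta}).
\]
Take an integer $n>1/\theta$. We apply Lemma~\ref{lem:compact} with $x_j=K^{nj}$, $M_j=K^j$ and $j_0$ large, so that the last inequality holds at each $x_j$ and $4x_{j+1}K^{j+1}\le x_j^{1+\theta}$.

Let $m$ be admissible. For an atom $y\in[-r,r]$, Lemma~\ref{lem:basic}(d) centred at $y$ gives $p_t(y,y)\le t^{-1}\E^yL^y_{A_t}\le4r/t+1/N(r)$. By the Cauchy--Schwarz inequality the same bound holds for $p_t(0,y)$. If $N(x_{j+1})>KN(x_j)$ for some $j$, then for $t>x_j^{1+\theta}$,
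\[
\Pr(|X_t|\le x_j)\le N(x_j)\Big(\frac{4x_{j+1}}t+\frac1{N(x_{j+1})}\Big)\le\frac2K .
\]
This gives $\bar\mu(x_j)\ge\Pr(|X_T|>x_j)\ge(1-2/K)\Pr(T>x_j^{1+\theta})$, a contradiction. So $N(x_j)/M_j$ is non-increasing.
\end{proof}

\section{Uniqueness of the speed measure}\label{sec:uniq}

The proof of Theorem~\ref{thm:main}(iii) produces solutions of arbitrarily small total mass. A law which satisfies \eqref{eq:test} and has two non-integrable tails therefore has infinitely many martingale solutions. For centred laws, the uniqueness known for exponential times persists more widely.

\begin{theorem}
Suppose that $T$ has a non-increasing density on $(0,\infty)$, or a gamma law of shape $\alpha\le3$. Then each centred integrable law $\mu\neq\delta_0$ is attained by exactly one speed measure satisfying the martingale condition \eqref{eq:M}.
\end{theorem}

Part I of the proof takes the maximum of two speed measures, a device introduced for exponential times by \citet[Section 5]{CHO}. Part II uses a maximum principle for the ratio of two solutions. For related monotonicity arguments in parabolic inverse problems, see \citet{Isakov}.

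\begin{proof}
Existence is Theorem~\ref{thm:main}(i). Let $m_1,m_2$ be solutions, and index the associated objects by $i=1,2$. By Lemma~\ref{lem:mart}, $\E u_i(T,y)=U(y)$, with $U$ as in \eqref{eq:U}. So both measures have the interval $I=\{U>0\}$. If $T$ has density $f$, the substitution $t=\Phi_s$ shows that, for any speed measure,
\begin{equation}\label{eq:dens}
\Pr(X_T\in\dd y)=g(y)\,m(\dd y)\ \text{ on }I,\qquad g(y)=\E\int_0^\zeta f(\Phi_s)\,\dd L^y_s .
\end{equation}

\emph{Part I: $f$ is non-increasing.} This includes gamma laws with $\alpha\le1$. Let $m=m_1\vee m_2$, defined on $I$ through densities with respect to $m_1+m_2$, and let $\nu$ be the law it attains. Then $m$ satisfies \eqref{eq:M} and $A_T\le A^i_T$. Hence $\nu$ is centred, and its potential $U_\nu(y)=\E L^y_{A_T}$ is at most $U(y)$. Also $g\le g_1\wedge g_2$, so $\nu\le\mu$ on $I$ by \eqref{eq:dens}.

If $I$ is unbounded, equality of masses and means now forces $\nu=\mu$. If $I$ is bounded, subtract from $z\mapsto|z-y|$ its chord over $I$. The result is non-positive and vanishes at the endpoints, so $U_\nu\ge U$. In both cases $U_\nu=U$, and integration over $y$ gives $A_T=A^i_T$ a.s.

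Choose $t>0$ with $f>0$ on $(0,2t)$. By independence and right-continuity, $A=A^i$ on $[0,2t)$ a.s., and therefore $\Phi_{A_t}=\Phi^i_{A_t}$. Taking means, $\int_Iu(t,y)(m-m_i)(\dd y)=0$. By Lemma~\ref{lem:basic}(a), $m_1=m=m_2$.

\emph{Part II: $1<\alpha\le3$.} Rescaling $m$, we may take the gamma law to have unit scale. Since $\mu(I)=\Pr(T<\Phi^i_\zeta)$, we have $\mu(I)=0$ if and only if $m_i(I)=0$. So assume $\mu(I)>0$. Let $T_k$ be an independent gamma time of shape $k$, with density $f_k$ and tail $Q_k$. Put $Q_0=0$, so that $Q_{k+1}-Q_k=f_{k+1}$ for $k\ge0$. Define
\[
w^i_k(y)=\E\int_0^\zeta Q_k(\Phi^i_s)\,\dd L^y_s .
\]
For $0<k\le\alpha$ this equals $\E|X^i_{T_k}-y|-|y|$. Moreover $w^i_\alpha=U$, and $g_i=U-w^i_{\alpha-1}$ is the density in \eqref{eq:dens}. Thus $g_i$ is Lipschitz and tends to zero at the ends of $I$.

\emph{Step 1: $g_i/U$ is bounded below.} Drop the index $i$. As $Q_\alpha\le Cf_\alpha$ on $[1,\infty)$, we have $U(y)\le u(1,y)+Cg(y)$. Since $m(I)>0$, with positive probability $B$ returns to $0$ before $\zeta$ and after $\Phi$ exceeds $1$. So $V(t_1)>V(1)$ for some $t_1$. By \eqref{eq:sym},
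\[
u(t_1+1,y)-u(1,y)\ge\big(V(t_1)-V(1)\big)\Pr^y(\Phi_{H_0}\le1)\ge\frac{V(t_1)-V(1)}{V(1)}\,u(1,y).
\]
The left side is at most $g(y)/\min_{[1,t_1+1]}f_\alpha$, which proves the claim.

Hence $r=g_1/g_2$ and $1/r$ are bounded on $I$, and $m_2=rm_1$ there. Suppose that $m_1\ne m_2$. After exchanging indices if necessary, $b=\sup r\ge\sup(1/r)$ and $b>1$. In particular $\Phi^1\le b\Phi^2$.

\emph{Step 2: a comparison.} For $0\le k\le1$ and $0\le s\le bt$,
\begin{equation}\label{eq:trap}
Q_k(t)-Q_k(s)\le\frac k2\Big[(b-1)f_{k+1}(t)+(1-1/b)f_{k+1}(s)\Big].
\end{equation}
This is trivial if $k=0$ or $s\le t$. Otherwise $f_k$ is convex, so the left side is at most $\frac12(s-t)(f_k(t)+f_k(s))$, and we use $tf_k(t)=kf_{k+1}(t)$. We shall apply \eqref{eq:trap} with $\Phi^2$ and $\Phi^1$ in place of $t$ and $s$, integrate against $\dd L^y$, and take means.

If $\alpha<2$, take $k=\alpha-1$. This gives $g_1-g_2=w^2_k-w^1_k\le k(b-1)g_2$. Hence $b-1\le k(b-1)$, a contradiction.

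\emph{Step 3: $2\le\alpha\le3$.} Take $k=\alpha-2$ and put $e_i=w^i_{k+1}-w^i_k>0$. By \eqref{eq:dens}, $X^i_{T_{\alpha-1}}$ has law $e_im_i$ on $I$. Thus $g_i''=2(g_i-e_i)m_i$ there, in the sense of measures. Also $g_1-g_2=e_2-e_1+w^2_k-w^1_k$. The Wronskian $W=g_1'g_2-g_1g_2'=g_2^2r'$ therefore satisfies
\begin{align*}
\tfrac12\,\dd W&=\big[g_2-g_1+re_2-e_1/r\big]\,\dd\mu\\
&=\big[(r-1)e_2+(1-1/r)e_1-(w^2_k-w^1_k)\big]\,\dd\mu .
\end{align*}
Let $D$ be a component of the non-empty open set $\{r>(1+b)/2\}$. On $D$ we have $r-1>\frac12(b-1)$ and $1-1/r>\frac12(1-1/b)$. So the last bracket is strictly positive by \eqref{eq:trap}, and $W$ is non-decreasing on $D$.

At an endpoint of $D$ lying in $I$ we have $r=(1+b)/2$, while $W\to0$ at the ends of $I$. Hence $W$ has a non-negative limit at the left end of $D$ and a non-positive limit at the right end. It follows that $W=0$ on $D$ and $\mu(D)=0$. Then $r$ is constant on $D$, so $D=I$ by continuity. This contradicts $\mu(I)>0$.
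\end{proof}

\end{document}
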